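\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\mathbf{w}}

\title{Measurable one-ended spanning trees via Steiner trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bowen, Gir\~ao, Jard\'on-S\'anchez, and Terlov that hyperfiniteness characterizes the locally finite one-ended measurable graphs that have a measurable one-ended spanning tree. The main step is to join the boundary vertices of each component of a hyperfinite exhaustion by a cheap Steiner tree.
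\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns spanning trees in measurable combinatorics. By a \textbf{measurable graph} we mean a graph $\G$ whose vertices are the points of a standard probability space $(X,\nu)$ and whose adjacency relation is Borel. It is \textbf{measure class preserving (mcp)} if the components that meet any given null set have null union. It is \textbf{hyperfinite} if, off a null set, it is the union of Borel graphs $\G_0\subseteq\G_1\subseteq\cdots$ with finite components.

\begin{definition}
A connected locally finite graph is \textbf{one-ended} if deleting any finite set of vertices leaves exactly one infinite component. A measurable graph is one-ended if the component of a.e.\ vertex is. A \textbf{measurable one-ended spanning tree} of $\G$ is a Borel subgraph $\T\subseteq\G$ whose restriction to a.e.\ $\G$-component is a one-ended tree containing every vertex of that component.
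\end{definition}

For probability measure preserving graphs, Tim\'ar \cite{Timar} and Conley, Gaboriau, Marks, and Tucker-Drob \cite{CGMTD} found such a tree whenever $\G$ is one-ended and hyperfinite. Both arguments start from a spanning tree with at most two ends, whose existence is not known in advance without an invariant measure. Bowen, Poulin, and Zomback \cite{BPZ} removed the invariance assumption for free actions of one-ended amenable groups and asked about the general case. Their question was settled by Bowen, Gir\~ao, Jard\'on-S\'anchez, and Terlov, whose theorem we reprove here.

\begin{theorem}[{\cite[Theorem 1.2]{BGJT}}]\label{main}
For a locally finite, one-ended, mcp graph $\G$ on a standard probability space $(X,\nu)$, the following are equivalent:
\begin{itemize}
\item[i)] $\G$ is hyperfinite;
\item[ii)] $\G$ has a measurable one-ended spanning tree.
\end{itemize}
\end{theorem}

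The proof in \cite{BGJT} repeatedly deletes a fixed proportion of the edges while preserving one-endedness. It uses three deletion procedures relative to an auxiliary spanning tree. These involve the cycle space, Borel selection of ends, a case treated in \cite{CGMTD}, and the Nash-Williams tree packing theorem. A further argument with Voronoi cells assembles the tree.

We instead obtain an arbitrarily small connected set with finite complementary components in a single step. As there is no iteration, this set does not have to be one-ended, and no auxiliary tree or case analysis is needed. Apart from basic measure theory and routine Borel selection, the only result we quote is the existence of the Radon--Nikodym cocycle.

Several ingredients come from earlier work. The reduction to small connected subgraphs, and the device of nesting them by taking unions of tails, are due to Tim\'ar \cite{Timar}, who builds his subgraphs by joining sparse points with shortest paths. A related reduction for mcp graphs is \cite[Proposition 3.3]{BGJT}. Assembling a tree from finite pieces with one exit edge each is as in \cite[Proposition 2.3]{BPZ}. Choosing light trees inside the components of an exhaustion already occurs in the last deletion step of \cite{BGJT}, with spanning trees in place of Steiner trees. Our finite estimate, Lemma~\ref{steiner}, is a case of the classical factor $2$ bound for the cut relaxation of the Steiner tree problem \cite{GB,AKR,GW}, and we include its proof by the local ratio method \cite{BY}. What this paper adds is the observation that one-endedness sends the value of that relaxation to zero along any hyperfinite exhaustion.

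\subsection*{Organization}
Section~\ref{sec:def} fixes terminology. Section~\ref{sec:proof} opens by deriving Theorem~\ref{main} from two propositions. The first is proved in Section~\ref{sec:tree}, and the second in Sections~\ref{sec:steiner} and~\ref{sec:small}.

\section{Basic definitions}\label{sec:def}

\subsection{Graph theory}

A set of vertices is \textbf{connected} if it is empty or induces a connected subgraph. We write $G[U]$ for the subgraph induced by $U$, and $\partial U$ for the set of vertices outside $U$ with a neighbor in $U$. An infinite locally finite tree is one-ended exactly when deleting any one edge leaves a finite component, which we call the \textbf{finite side} of that edge.

Let $H$ be a finite connected multigraph without loops, and let $S\subseteq V(H)$. If $V(H)=U\sqcup W$, where $U$ and $W$ are both connected and both meet $S$, then the set of edges between $U$ and $W$ is an \textbf{$S$-bond} with \textbf{sides} $U$ and $W$. For $e\in E(H)$ put
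\[
\lambda_{H,S}(e):=\max\bigl\{1/|B| : B\text{ is an $S$-bond containing }e\bigr\},
\]
with $\lambda_{H,S}(e):=0$ if there is no such bond. Thus $\lambda_{H,S}$ takes values in $[0,1]$ and sums to at least $1$ over every $S$-bond.

\subsection{Borel and measured combinatorics}

Let $\G$ be a locally finite mcp graph on $(X,\nu)$, and write $[x]_\G$ for the vertex set of the component of $x$. By the mcp property, we may discard any null set together with all components that meet it. Whenever we choose one of finitely many options for each member of a Borel family of finite sets, we take the least option with respect to a fixed Borel linear order. All sets and functions constructed below are then Borel.

The \textbf{Radon--Nikodym cocycle} (see \cite[Section 8]{KM}) is a positive Borel function $\w^y(x)$, defined for $x,y$ in a common component, such that
\[
\int_X\sum_{y\in[x]_\G}f(x,y)\,d\nu(x)=\int_X\sum_{x\in[y]_\G}f(x,y)\,\w^y(x)\,d\nu(y)
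\]
for every Borel $f\geq0$. We need one consequence. Let $\F\subseteq\G$ be a Borel graph on $X$ with finite components, and set $p_\F(y):=1/\sum_{x\in[y]_\F}\w^y(x)$. For a Borel function $g\geq0$ on $X$, take $f(x,y)=p_\F(y)g(y)$ if $y\in[x]_\F$ and $f(x,y)=0$ otherwise. This gives
\begin{equation}\label{average}
\int_X\sum_{y\in[x]_\F}p_\F(y)g(y)\,d\nu(x)=\int_X g\,d\nu.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $\G$ as in Theorem~\ref{main}. After discarding a null set, every component of $\G$ is one-ended. The theorem depends only on the measure class of $\nu$, so by passing to the probability measure proportional to $d\nu/\deg_\G$ we also assume that
\begin{equation}\label{degree}
\int_X\deg_\G\,d\nu<\infty.
\end{equation}

The argument is organized around the following notion.

\begin{definition}
A Borel set $Y\subseteq X$ is a \textbf{skeleton} if
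\begin{itemize}
\item[(S1)] $Y\cap[x]_\G$ is connected for every $x\in X$, and
\item[(S2)] every component of $\G[X\setminus Y]$ is finite.
\end{itemize}
\end{definition}

\begin{example}
In the grid $\mathbb Z^2$, the union of every $m$-th row and every $m$-th column is connected, has finite complementary components, and has density less than $2/m$. In the two-ended graph $\mathbb Z$, the only connected set with finite complementary components is $\mathbb Z$ itself.
\end{example}

The first proposition says that small skeletons suffice.

\begin{prop}\label{tree}
If $\G$ has skeletons of arbitrarily small measure, then it has a measurable one-ended spanning tree.
\end{prop}

A hyperfinite exhaustion supplies small sets satisfying (S2), namely the endpoints of the edges it has not yet added. To get (S1), we join these vertices by a tree inside each finite component. The cost of doing so is controlled by $\lambda$, which tends to zero pointwise by one-endedness. This yields the second proposition.

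\begin{prop}\label{small}
If $\G$ is hyperfinite, then it has skeletons of arbitrarily small measure.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{small} and~\ref{tree} show that i) implies ii).

Conversely, let $\T$ be a measurable one-ended spanning tree, and discard the exceptional null set. Let $\T_n$ consist of the edges of $\T$ whose finite side has at most $n$ vertices. The finite side of the $i$-th edge of a ray contains the first $i$ vertices of the ray. So $\T_n$ contains no ray, and by local finiteness its components are finite. Let $\G_n$ consist of the edges of $\G$ whose endpoints lie in a common $\T_n$-component. These graphs have finite components and increase to $\G$.
\end{proof}

\subsection{From skeletons to a spanning tree}\label{sec:tree}

We arrange the skeletons in a rapidly decreasing sequence and direct each layer into the next skeleton.

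\begin{proof}[Proof of Proposition~\ref{tree}]
By (S2), a skeleton meets each $\G$-component in an infinite set. This set is connected, so it cannot avoid a second skeleton, again by (S2). Hence any two skeletons intersect in every component, and so the union of a sequence of skeletons is a skeleton. Take skeletons $Y_m$ with $Y_0=X$ and $\nu(Y_m)\leq2^{-m}$. The skeletons $Z_n:=\bigcup_{m\geq n}Y_m$ decrease to a null set, so we may assume that $\bigcap_nZ_n=\emptyset$.

Let $K_n(x)$ be the vertex set of the component of $x$ in $\G[X\setminus Z_n]$, or the empty set if $x\in Z_n$. These finite sets increase to $[x]_\G$. For $n<m$ let
\[
A_{n,m}:=\{x\in X:\partial K_n(x)\text{ is contained in a connected subset of }Z_n\setminus Z_m\}.
\]
The set $\partial K_n(x)\subseteq Z_n$ is finite. By (S1) it lies in a finite connected subset of $Z_n$, and that subset misses $Z_m$ for large $m$. Thus, for fixed $n$, the sets $A_{n,m}$ increase to $X$. Passing to a subsequence of $(Z_n)$ that begins with $Z_0=X$, we may assume that $\nu(A_{n,n+1})\geq1-2^{-n}$. By the Borel--Cantelli lemma, a.e.\ $x$ satisfies
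\begin{equation}\label{good}
x\in A_{n,n+1}\quad\text{for all large }n.
\end{equation}

Call the components of $\G[Z_n\setminus Z_{n+1}]$ the \textbf{pieces of level $n$}. The pieces are finite and partition $X$. A piece of level $n$ lies in an infinite connected subset of $Z_n$, so it has an edge to $Z_{n+1}$. For each piece choose one such \textbf{exit edge} and a spanning tree of the piece. Let $\T$ consist of all the chosen edges.

Direct each exit edge out of its piece, and direct the tree of each piece towards its exit edge. Every vertex now has exactly one outgoing edge, so a cycle in $\T$ would be a directed cycle. There is none, because exit edges strictly increase the level. Hence $\T$ is acyclic and each vertex starts a unique directed ray. If $x\notin Z_n$, then every directed path ending at $x$ avoids $Z_n$ and so lies in the finite set $K_n(x)$. Deleting the outgoing edge of $x$ therefore leaves $x$ in a finite component. It follows that every $\T$-component is a one-ended tree.

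Finally, let $x$ satisfy \eqref{good} and let $y\in[x]_\G$. Choose $n$ with $x,y\in K_n(x)$ and $x\in A_{n,n+1}$. The directed rays from $x$ and $y$ both leave $K_n(x)$, so both visit $\partial K_n(x)$. This set lies in a single piece, so $x$ and $y$ are connected in $\T$.
\end{proof}

\subsection{Steiner trees in finite graphs}\label{sec:steiner}

The following is the classical estimate mentioned in the introduction. Its proof checks the inequality for one special cost function, then subtracts a multiple of that function to make some edge free.

\begin{lemma}\label{steiner}
Let $H$ be a finite connected multigraph without loops, let $S\subseteq V(H)$ be nonempty, and let $c\colon E(H)\to[0,\infty)$. Then there is a tree $T\subseteq H$ containing $S$ such that
\begin{equation}\label{bound}
\sum_{e\in E(T)}c(e)\leq2\sum_{e\in E(H)}\lambda_{H,S}(e)\,c(e).
\end{equation}
\end{lemma}

\begin{proof}
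We induct on $|V(H)|$. If $|S|=1$, a one-vertex tree works, so assume $|S|\geq2$. Let $d(e)$ be the number of endpoints of $e$ in $S$.

We first show that \eqref{bound} holds with $d$ in place of $c$ for \emph{every} tree $T\subseteq H$ that contains $S$ and has all its leaves in $S$. The degrees in $T$ sum to less than $2|V(T)|$ and are at least $2$ outside $S$, so
\[
\sum_{e\in E(T)}d(e)=\sum_{s\in S}\deg_T(s)\leq2|S|.
\]
Given $s\in S$, let $U$ be a component of $H-s$ that meets $S$. Its complement is connected and contains $s$, so the edges from $s$ to $U$ form an $S$-bond. Therefore
\[
\sum_{e\in E(H)}\lambda_{H,S}(e)\,d(e)=\sum_{s\in S}\sum_{e\ni s}\lambda_{H,S}(e)\geq|S|,
\]
and the claim follows.

Now let $t\geq0$ be largest such that $c':=c-td$ is nonnegative. Then $c'(f)=0$ for some edge $f$ with an endpoint in $S$. Contract $f$ and delete loops, obtaining $H'$, and let $S'$ be the image of $S$. Every $S'$-bond of $H'$ is an $S$-bond of $H$, so $\lambda_{H',S'}\leq\lambda_{H,S}$ on $E(H')$. Let $T'$ be the tree given by induction for $(H',S',c')$. The contracted vertex belongs to $S'$, so the edges of $T'$ together with $f$ form a connected subgraph of $H$ containing $S$. Inside it, take a minimal connected subgraph $T$ containing $S$. This is a tree with all its leaves in $S$. It satisfies \eqref{bound} for $c'$ because $c'(f)=0$, and for $d$ by the claim. By linearity it satisfies \eqref{bound} for $c=c'+td$.
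\end{proof}

\subsection{Constructing small skeletons}\label{sec:small}

Assume that $\G$ is hyperfinite. After discarding a null set, $\G$ is the increasing union of Borel graphs $\G_n$ on $X$ with finite components. Let $S_n$ be the set of endpoints of edges of $\G\setminus\G_n$. By local finiteness, the sets $S_n$ decrease to $\emptyset$. Every $\G_n$-component meets $S_n$, since $\G$-components are infinite.

For an edge $e$ of a $\G_n$-component $H$, write $\lambda_n(e):=\lambda_{H,\,S_n\cap V(H)}(e)$. For $e\in\G\setminus\G_n$, put $\lambda_n(e):=0$. The next lemma is where one-endedness enters. It is a relative of the fact that an edge of a locally finite graph lies in only finitely many minimal cuts of a given size \cite{TW}.

\begin{lemma}\label{vanish}
For every edge $e$ of $\G$ we have $\lambda_n(e)\to0$.
\end{lemma}

\begin{proof}
Suppose this fails for $e=uv$. Then there is $k$ such that, for infinitely many $n$, the edge $e$ lies in a bond $B_n$ of its $\G_n$-component with $|B_n|\leq k$ and with connected sides $U_n\ni u$ and $W_n\ni v$ that both meet $S_n$. Each vertex of the countable set $[u]_\G$ eventually lies in $U_n\cup W_n$. Pass to a subsequence along which each of these vertices eventually stays on the same side. This defines a partition $[u]_\G=U\sqcup W$ with $u\in U$ and $v\in W$.

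Each edge of $\G$ between $U$ and $W$ eventually belongs to $B_n$, so there are at most $k$ such edges. Deleting their endpoints from $[u]_\G$ leaves finitely many components, each contained in $U$ or in $W$, and only one of them is infinite. So one of the two parts, say $U$, is finite.

For large $n$ in the subsequence, the finite set $\partial U\subseteq W$ lies in $W_n$. Since $U_n$ is connected and contains $u$, this forces $U_n\subseteq U$. Hence the finite set $U$ meets $S_n$ for infinitely many $n$, which is impossible because the sets $S_n$ decrease to $\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Fix $n$ and write $p:=p_{\G_n}$. In each $\G_n$-component $H$, apply Lemma~\ref{steiner} to the set $S_n\cap V(H)$ and the costs $c(uv):=p(u)+p(v)$, obtaining a tree $T_H$. Put
\[
Y_n:=\bigcup_HV(T_H)\supseteq S_n.
\]

We check that $Y_n$ is a skeleton. Every edge of $\G[X\setminus Y_n]$ belongs to $\G_n$, which gives (S2). For (S1), take a $\G$-path between two vertices of $Y_n$. Its edges outside $\G_n$ have both endpoints in $S_n$. They cut the path into subpaths, each lying in one $\G_n$-component $H$ and having both endpoints in $T_H$. Rerouting each subpath through its tree $T_H$ gives a walk in $Y_n$ with the same endpoints.

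It remains to estimate $\nu(Y_n)$. Since $T_H$ meets $S_n$, each of its vertices outside $S_n$ is an endpoint of one of its edges. Thus \eqref{bound} gives
\[
\sum_{y\in V(H)}p(y)\mathbf 1_{Y_n\setminus S_n}(y)\leq\sum_{e\in E(T_H)}c(e)\leq2\sum_{e\in E(H)}\lambda_n(e)\,c(e)=2\sum_{y\in V(H)}p(y)\sum_{e\ni y}\lambda_n(e).
\]
Take $H$ to be the $\G_n$-component of $x$ and integrate over $x$. By \eqref{average},
\[
\nu(Y_n)\leq\nu(S_n)+2\int_X\sum_{e\ni x}\lambda_n(e)\,d\nu(x).
\]
As $n\to\infty$ we have $\nu(S_n)\to0$. The integrand is at most $\deg_\G(x)$ and tends to $0$ pointwise by Lemma~\ref{vanish}. By \eqref{degree} and dominated convergence, $\nu(Y_n)\to0$.
\end{proof}

\begin{thebibliography}{CGMT21}

\bibitem[AKR95]{AKR}
A.~Agrawal, P.~Klein, and R.~Ravi, \emph{When trees collide: an approximation algorithm for the generalized Steiner problem on networks}, SIAM J. Comput. \textbf{24} (1995), 440--456.

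\bibitem[BY00]{BY}
R.~Bar-Yehuda, \emph{One for the price of two: a unified approach for approximating covering problems}, Algorithmica \textbf{27} (2000), 131--144.

\bibitem[BGJT25]{BGJT}
M.~Bowen, A.~Gir\~ao, H.~Jard\'on-S\'anchez, and G.~Terlov, \emph{Measurable one-ended spanning trees}, arXiv:2509.15000 (2025).

\bibitem[BPZ22]{BPZ}
M.~Bowen, A.~Poulin, and J.~Zomback, \emph{One-ended spanning trees and definable combinatorics}, arXiv:2210.14300 (2022).

\bibitem[CGMT21]{CGMTD}
C.~T. Conley, D.~Gaboriau, A.~S. Marks, and R.~D. Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431 (2021).

\bibitem[GB93]{GB}
M.~X. Goemans and D.~J. Bertsimas, \emph{Survivable networks, linear programming relaxations and the parsimonious property}, Math. Programming \textbf{60} (1993), 145--166.

\bibitem[GW95]{GW}
M.~X. Goemans and D.~P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J. Comput. \textbf{24} (1995), 296--317.

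\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics, vol.~1852, Springer, 2004.

\bibitem[TW93]{TW}
C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\bibitem[Tim19]{Timar}
\'A.~Tim\'ar, \emph{One-ended spanning trees in amenable unimodular graphs}, Electron. Commun. Probab. \textbf{24} (2019), paper no.~72.

\end{thebibliography}

\end{document}
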